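\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\sectionfont{\centering}
\subsectionfont{\centering}
\usepackage[hidelinks]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fq{\mathfrak{q}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fz{\mathfrak{z}}
\newcommand\fn{\mathfrak{n}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cF{\mathcal{F}}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}
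\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Tractors from graded Cartan geometries:\\ existence and classification of local dressings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Attard and Fran\c{c}ois obtained conformal tractors by erasing the conformal boosts with a dressing field built locally from the Cartan connection. In their construction Lorentz symmetry keeps its standard action, while Weyl symmetry acts through a cocycle. We give a necessary and sufficient condition for a dressing of this kind to exist in any Cartan geometry modelled on a graded Lie algebra. The group to be erased, the group $L$ to be kept standard and the differential order are prescribed. The condition is finite dimensional. It shows that a dressing defined on flat connections alone guarantees a polynomial one, of no higher order, on all Cartan connections. For parabolic geometries we classify the algebraic groups $L$ that can be kept standard, and prove that order one always suffices. In conformal, projective and CR geometry they are exactly those contained in a reductive subgroup of the Levi factor of smaller dimension.
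\end{abstract}

\tableofcontents

\section{Introduction}

Local scale symmetry entered physics with Weyl, and within a decade geometers had two ways to calculate with it. Cartan used a connection on a principal bundle. Thomas used what is now called the tractor bundle, whose modern description is due to Bailey, Eastwood and Gover \cite{BEG}. \v{C}ap and Gover later related the two points of view for all parabolic geometries \cite{CG}.

A gauge theoretic passage from the first to the second was given by Attard and Fran\c{c}ois \cite{AF}. From the conformal Cartan connection they extract a \emph{dressing field}, which absorbs the conformal boosts. The dressed fields are tractors. They transform in the standard way under the Lorentz group, and through a cocycle under Weyl rescalings. The construction has been carried out for twistors \cite{AF2}, and for projective tractors by Lazzarini and Marsot \cite{LM}. The resulting twisted gauge fields were axiomatised by Fran\c{c}ois \cite{Fr}. Lazzarini, Masson and Usala recently identified them with standard fields on another principal bundle \cite{LMU}. In these works the dressing field is either assumed to exist or exhibited for a particular geometry.

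\smallskip
The closest general existence result is found in differential geometry. \v{C}ap and Slov\'ak proved that in every parabolic geometry a scale determines a Weyl structure \cite[Theorem 3.12]{CS03}. In the present language this is a dressing of order zero, for which the kernel of a scale character stays standard. Other Weyl structures attached to particular reductions are known, such as the minimal Weyl structure of a weightless form on a conformal Riemannian manifold \cite{BM}. There is also the classical fact that a $G$-structure has a natural connection if the first prolongation vanishes and the torsion has an invariant normalisation; see \cite[\S2]{MMV}. In physics the corresponding equations are the inverse Higgs constraints \cite{IO,KRS}.

\medskip
Here we decide exactly when a local dressing exists. Theorem~\ref{main} treats every graded model, semisimple or not, with no condition on the curvature. It gives a criterion for each differential order, and it reduces the question for curved connections to the flat model. When the group $L$ to be kept standard acts completely reducibly, the criterion is the vanishing of an explicit space of iterated brackets. Theorem~\ref{class} then solves the criterion for all parabolic geometries and all algebraic subgroups $L$, reductive or not. The boost dressings of \cite{AF,LM} and the Weyl structures of scales concern one choice of $L$. To our knowledge the criterion and the classification are new.

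Several ideas are borrowed. Solving an equivariant constraint for a group element is the method of moving frames \cite{FO}. Solving it degree by degree, and working in the normal coordinates of a Cartan connection, follows \cite{CS03}. To avoid curvature terms we never commute horizontal derivatives, as in the semiholonomic calculus of Eastwood and Slov\'ak \cite{ES}. The bracket spaces are a relative form of Tanaka's prolongation \cite{Ta}. The classification uses Luna's theorems on closed orbits \cite{Lu73,Lu75}.

\medskip
Section~\ref{s2} fixes the geometric setting. Section~\ref{s3} proves the existence theorem and describes the residual symmetry, together with its BRST form. Section~\ref{s4} contains the classification for parabolic geometries, its conformal case, and two non-parabolic examples. Section~\ref{s5} concludes.

\section{The geometry of graded gauge fields}\label{s2}

\subsection{Graded models}

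A \emph{graded model} consists of a finite dimensional real graded Lie algebra $\g=\bigoplus_{i\in\mathbb Z}\g_i$ and a Lie group $G_0$ with Lie algebra $\g_0$. The group acts on $\g$ by automorphisms $\Ad_g$ that preserve the grading. This action extends the adjoint action on $\g_0$ and has derivative $\ad$. Put
\[
\g_-=\bigoplus_{i<0}\g_i,\qquad \g_+=\bigoplus_{i>0}\g_i,\qquad \h=\g_0\oplus\g_+,\qquad H=G_0\ltimes H_+,
\]
where $H_+=\exp\g_+$ is simply connected. We write $X=X_-+X_\h$ for the decomposition $\g=\g_-\oplus\h$. We do not assume that $\g_{-1}$ generates $\g_-$.

For $t>0$ the dilation $\delta_t$ multiplies $\g_i$ by $t^i$. It also denotes the corresponding automorphism of $H$, which fixes $G_0$ pointwise.

\subsection{Cartan connections and local functionals}

A local Cartan connection on a manifold $U$ is a form $\varpi\in\Omega^1(U,\g)$ such that $\varpi_-:T_xU\to\g_-$ is bijective for all $x$. It is flat if $d\varpi+\frac12[\varpi,\varpi]=0$. A map $\gamma:U\to H$ acts by
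\[
\varpi^\gamma=\Ad_{\gamma^{-1}}\varpi+\gamma^{-1}d\gamma .
\]
For $X\in\g_-$, define a vector field $e_X$ and a function $b(X):U\to\h$ by $\varpi(e_X)=X+b(X)$. Thus $e$ is the inverse vielbein, and $b$ collects the other components of $\varpi$.

The bundle $\cP=U\times H$ has the section $\sigma(x)=(x,e)$ and the Cartan connection $\omega=\Ad_{h^{-1}}\varpi+h^{-1}dh$. For $X\in\g$, let $D_X=\omega^{-1}(X)$, and let $\Fl^X$ be its time one flow. At $(x,h)$, with $X'=(\Ad_hX)_-$, this vector field is
\begin{equation}\label{DX}
\dot x=e_{X'},\qquad \dot h\,h^{-1}=(\Ad_hX)_\h-b(X').
\end{equation}
For $A\in\h$ the field $D_A$ generates the right action. Whatever the curvature, equivariance of $\omega$ gives
\begin{equation}\label{comm}
[D_A,D_X]=D_{[A,X]}\quad(A\in\h,\ X\in\g),\qquad \Fl^X(ph)=\Fl^{\Ad_hX}(p)\,h .
\end{equation}

A \emph{local functional of order $\le r$}, with values in a manifold $F$, assigns to each $\varpi$ a map $A[\varpi]:U\to F$ with three properties.
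\begin{itemize}
\item $A[\varpi](x)$ depends only on the $r$-jet of $\varpi$ at $x$.
\item $A[\phi^*\varpi]=A[\varpi]\circ\phi$ for every local diffeomorphism $\phi$.
\item For a smooth finite dimensional family of connections, $A[\varpi](x)$ is jointly smooth in $x$ and the parameters.
\end{itemize}
We also consider functionals defined only on flat connections.

\subsection{The flat model}

Let $\theta\in\Omega^1(\g_-,\g_-)$ be the pullback by $\exp$ of the left Maurer--Cartan form of the group $\exp\g_-$. It is a flat Cartan connection on $U=\g_-$. For $g\in G_0$, the automorphism $a_g=\Ad_g|_{\g_-}$ satisfies
\begin{equation}\label{lin}
a_g^*\theta=\Ad_g\theta=\theta^{g^{-1}} .
\end{equation}
Let $p_0=(0,e)$ in the bundle of $\theta$.

\begin{lem}\label{flat}
For $h\in H$ and small $X\in\g_-$, write $\Fl^X(p_0h)=(\phi_h(X),g_h(X))$. Then $\phi_h$ is a local diffeomorphism fixing $0$, $g_h(0)=h$, and $\theta=(\phi_h^*\theta)^{g_h}$.
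\end{lem}

\begin{proof}
As $\omega$ is flat, a neighbourhood of $p_0h$ can be identified with a neighbourhood of the identity in a Lie group with Lie algebra $\g$, with $\omega$ as left Maurer--Cartan form \cite[Chapter 3]{Sh}. The map $X\mapsto\Fl^X(p_0h)$ becomes $\exp|_{\g_-}$, so it pulls $\omega$ back to $\theta$. This is the stated identity. It shows that $\phi_h^*\theta=\theta^{g_h^{-1}}$ is a Cartan connection, so $d\phi_h$ is invertible.
\end{proof}

\section{Reduction of gauge symmetries: existence of local dressings}\label{s3}

\subsection{Dressing fields and normalisations}

Fix a closed subgroup $L\subset G_0$ with Lie algebra $\fl$. Fix also an $L$-invariant graded subalgebra $\fk=\fk_1\oplus\dots\oplus\fk_\nu$ of $\g_+$. Put $K=\exp\fk$, $Q=L\ltimes K$ and $\fq=\fl\oplus\fk$.

An \emph{$L$-covariant $K$-dressing field} is a $K$-valued local functional $u$ such that
\begin{equation}\label{dress}
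u[\varpi^\kappa]=\kappa^{-1}u[\varpi],\qquad u[\varpi^\ell]=\ell^{-1}u[\varpi]\,\ell
\end{equation}
for all $\kappa:U\to K$ and $\ell:U\to L$. The first law makes $\varpi^u$ invariant under $K$. The second makes it a standard gauge field for $L$. In \cite{AF}, $K$ is the group of conformal boosts, $L$ is the Lorentz group, and the order is zero.

\paragraph{The jet space.} Let $Y=Q\backslash H$, with base point $o=Q$. Let $\cJ_r$ be the space of $(r+1)$-jets at $0$ of maps $S:\g_-\to Y$ with $S(0)=o$. There are commuting actions of $L$ and of the dilations on it:
\[
(S\cdot\ell)(X)=S(\Ad_\ell X)\,\ell,\qquad (\delta_tS)(X)=\delta_t\big(S(\delta_t^{-1}X)\big).
\]
Choose a graded complement $\fc=\bigoplus\fc_i$ of $\fq$ in $\h$. The chart $c\mapsto Q\exp c$ identifies $\cJ_r$ with the polynomial maps $\g_-\to\fc$ of degree at most $r+1$ without constant term.

Consider the coefficient of a monomial in variables from $\g_{-a_1},\dots,\g_{-a_m}$, with values in $\fc_i$. The dilation multiplies it by $t^w$, where its \emph{weight} is
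\[
w=i+a_1+\dots+a_m\ \ge\ m\ \ge\ 1 .
\]
The action of $L$ need not be linear in these coordinates. It fixes the constant jet $0$, and on the tangent space there it is the natural action on
\[
T_0\cJ_r=\bigoplus_{m=1}^{r+1}S^m\g_-^*\otimes\h/\fq .
\]
Identify $\h/\fq$ with $\g/(\g_-\oplus\fq)$, and define an $L$-equivariant linear map $\iota_r:\fk\to T_0\cJ_r$ by
\begin{equation}\label{iota}
\iota_r(Z)(X)=\sum_{m=1}^{r+1}\frac{(-1)^m}{m!}(\ad X)^mZ\quad \bmod\ \g_-\oplus\fq .
\end{equation}
It sends $\fk_j$ into the part of weight $j$.

A \emph{normalisation of order $r$} is a smooth map $\Lambda:\cJ_r\to\fk$ such that
\begin{equation}\label{norm}
\Lambda(\delta_t\xi)=\delta_t\Lambda(\xi),\qquad \Lambda(\xi\cdot\ell)=\Ad_{\ell^{-1}}\Lambda(\xi),\qquad d_0\Lambda\circ\iota_r=\id_\fk .
\end{equation}
Differentiating the first condition at $t=0$ shows that the component $\Lambda_j\in\fk_j$ is a polynomial, homogeneous of weight $j$. So \eqref{norm} is a system of affine equations in finitely many unknown coefficients.

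\begin{thm}\label{main}
For every graded model, every pair $(K,L)$ as above and every $r\ge0$, the following are equivalent.
\begin{enumerate}
\item[(i)] An $L$-covariant $K$-dressing field of order $\le r$ exists on all Cartan connections.
\item[(ii)] Such a field exists on flat Cartan connections.
\item[(iii)] A normalisation of order $r$ exists.
\end{enumerate}
In that case $u$ can be chosen so that $\log u$ is a polynomial, with constant coefficients, in the components of $e_{X_1}\cdots e_{X_l}b$ for $0\le l\le r$.
\end{thm}

Clearly (i) implies (ii). The other two implications occupy the next two subsections.

\smallskip\noindent\textbf{NB}: The same criterion therefore holds on any class of connections that contains the flat ones, for example the regular, the normal or the torsion-free connections.

\subsection{Construction of the dressing field}

Let $\varpi$ be any Cartan connection. Define $y:\cP\to Y$ by $y(x,h)=Qh$, and put $\cQ=y^{-1}(o)=U\times Q$. For $p\in\cQ$, let $\xi(p)\in\cJ_r$ be the jet of
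\[
\g_-\ni X\longmapsto y\big(\Fl^X(p)\big).
\]
By \eqref{comm}, we have $\xi(p\ell)=\xi(p)\cdot\ell$. The fields $D_Z$ with $Z\in\fk$ are tangent to $\cQ$. Their action on $\xi$ is triangular, with a diagonal that does not depend on $\varpi$.

\begin{lem}\label{tri}
\begin{enumerate}
\item In the flat model, $\xi(p_0)=0$ and $(D_Z\xi)(p_0)=\iota_r(Z)$ for all $Z\in\fk$.
\item Let $\varpi$ be arbitrary, let $Z\in\fk_j$, and let $\xi^\alpha$ be a coordinate of weight $w$. Then on $\cQ$ we have $D_Z\xi^\alpha=0$ if $w<j$, and $D_Z\xi^\alpha=\iota_r(Z)^\alpha$ if $w=j$.
\item $\xi(\sigma(x)\exp Z)$ is a polynomial, independent of $\varpi$, in $Z\in\fk$ and the $e_{X_1}\cdots e_{X_l}b\,(x)$ with $l\le r$.
\end{enumerate}
\end{lem}

\begin{proof}
For a germ $f$ of function at $o$, put $\tilde f=f\circ y$. The Taylor series of $X\mapsto\tilde f(\Fl^X(p))$ is
\begin{equation}\label{taylor}
\sum_m\frac1{m!}(D_X^m\tilde f)(p).
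\end{equation}

\emph{Part 1.} In the flat model, $D_X$ is tangent to $\sigma(\g_-)$ for $X\in\g_-$, and $y=o$ on this section. Hence $\xi(p_0)=0$. Moreover, for any $T\in\g$, the function $D_T\tilde f$ is constant on the section, with value $df_o(T_\h+\fq)$. Flatness makes $T\mapsto D_T$ a Lie algebra morphism, so
\[
D_ZD_X^m=\sum_{l=0}^m\binom ml D_X^{m-l}D_{(-\ad X)^lZ}.
\]
When this is applied to $\tilde f$ and evaluated at $p_0$, only the term $l=m$ survives. Together with \eqref{taylor}, this gives \eqref{iota}.

\emph{A reduction rule.} Let $\cF_i$ be the space of germs $f$ at $o$ with $f\circ\delta_t=t^if$ for $0<t\le1$. Letting $t\to0$ shows that $\cF_i=0$ for $i<0$. The chart coordinates along $\fc_i$ lie in $\cF_i$.

For $A\in\g_a$ with $a\ge0$, let $\zeta_A$ generate the right action on $Y$. Then $D_A\tilde f=\widetilde{\zeta_Af}$. Since $\delta_t(y\exp\epsilon A)=\delta_t(y)\exp(\epsilon t^aA)$, we also have $\zeta_A\cF_i\subset\cF_{i-a}$.

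Call \emph{word} a function on $\cQ$ of the form
\[
D_{T_1}\cdots D_{T_m}\tilde f\,\big|_\cQ,\qquad T_l\in\g_{a_l},\quad f\in\cF_i ,
\]
and give it the weight $i-\sum a_l$. Call it \emph{reduced} if all its letters $T_l$ lie in $\g_-$. If it is not reduced, let $A$ be its rightmost letter in $\h$. By \eqref{comm},
\[
D_AD_{X_1}\cdots D_{X_k}\tilde f=\sum_l D_{X_1}\cdots D_{[A,X_l]}\cdots D_{X_k}\tilde f+D_{X_1}\cdots D_{X_k}\widetilde{\zeta_Af}.
\]
The resulting words are shorter, have the same weight, and have no more letters in $\g_-$. By induction, every word is a sum of reduced words of the same weight and with no more letters in $\g_-$. This expression does not depend on $\varpi$, because no two letters of $\g_-$ were exchanged.

A nonzero reduced word with $m$ letters has weight at least $m$. Hence words of negative weight vanish. A reduced word of weight zero is just $f(o)$. So every word of weight zero is a constant independent of $\varpi$.

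\emph{Part 2.} By \eqref{taylor}, $\xi^\alpha$ is a combination of reduced words of weight $w$ with at most $r+1$ letters. So $D_Z\xi^\alpha$ is a combination of words of weight $w-j$. It vanishes if $w<j$. If $w=j$, it is a constant independent of $\varpi$, and Part 1 computes it.

\emph{Part 3.} For any $Z\in\fk$ and $l>w$, the function $D_Z^l\xi^\alpha$ is a combination of words of negative weight. Therefore
\[
\xi^\alpha(p\exp Z)=\sum_{l\le w}\frac1{l!}(D_Z^l\xi^\alpha)(p).
\]
After reduction, the right side is a polynomial in $Z$ and in reduced words with at most $r+1$ letters.

Now $\tilde f$ depends only on $h$. By \eqref{DX} and induction, $D_{X_1}\cdots D_{X_m}\tilde f$ is a polynomial in the frame derivatives of $b$ of order at most $m-1$. Its coefficients are functions of $h$ that do not depend on $\varpi$. Setting $h=e$ finishes the proof.
\end{proof}

\begin{proof}[Proof that (iii) implies (i)]
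Let $\Lambda$ be a normalisation, and put $\Phi=\Lambda\circ\xi:\cQ\to\fk$. The polynomial $\Lambda_j$ is the sum of a linear function of the coordinates of weight $j$ and a polynomial in those of lower weight. So Lemma~\ref{tri} and \eqref{norm} give, for $Z\in\fk_i$,
\[
D_Z\Phi_j=0\quad\text{if } i>j,\qquad D_Z\Phi_j=Z\quad\text{if } i=j .
\]
Every $k\in K$ is uniquely a product $\exp Z_1\cdots\exp Z_\nu$ with $Z_j\in\fk_j$. Integrating, we find
\[
\Phi_j(pk)=\Phi_j(p\exp Z_1\cdots\exp Z_{j-1})+Z_j .
\]
Thus $\Phi$ has exactly one zero on each $K$-orbit. Define $u[\varpi](x)\in K$ by $\Phi(\sigma(x)u[\varpi](x))=0$. Explicitly,
\begin{equation}\label{rec}
u[\varpi]=\exp Z_1\cdots\exp Z_\nu,\qquad Z_j=-\Phi_j(\sigma\exp Z_1\cdots\exp Z_{j-1}).
\end{equation}
By Part 3 of Lemma~\ref{tri} and the Baker--Campbell--Hausdorff formula, $\log u$ is a polynomial of the required form. In particular $u$ is a local functional of order $\le r$.

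It remains to check \eqref{dress}. For $q:U\to Q$, the bundle map $(x,h)\mapsto(x,q(x)h)$ preserves $y$ and pulls the connection of $\varpi$ back to that of $\varpi^q$. So the function $\Phi'$ attached to $\varpi^q$ is $\Phi'(x,h)=\Phi(x,q(x)h)$. For $q=\kappa$ it vanishes at $h=\kappa^{-1}u$. For $q=\ell$ we have
\[
\Phi'(x,\ell^{-1}u\ell)=\Phi(x,u\ell)=\Ad_{\ell^{-1}}\Phi(x,u)=0 .
\]
Uniqueness of the zero gives both laws.
\end{proof}

\noindent\textbf{NB}: The function $\Phi$ is defined on any reduction to $Q$ of a Cartan bundle, trivial or not. Its zero set is a canonical reduction to $L$. For $K=H_+$, each reduction of $\cP/H_+$ to $L$ thus determines a $G_0$-equivariant section of $\cP\to\cP/H_+$, that is, a Weyl structure.

\subsection{The obstruction}

\begin{proof}[Proof that (ii) implies (iii)]
Let $u$ be a dressing field of order $\le r$ on flat connections, and put $u_0=u[\theta](0)$. Represent $\xi\in\cJ_r$ by $X\mapsto Qg(X)$, where $g$ is $H$-valued and $g(0)=e$. Set
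\[
\widetilde\Lambda(\xi)=\log\Big(u_0\,\big(u[\theta^{g^{-1}}](0)\big)^{-1}\Big)\in\fk .
\]

This does not depend on $g$. Indeed, near $0$ we can write $g=q\exp c$, where $q$ is $Q$-valued, $c$ is $\fc$-valued, and $q(0)=e$. By \eqref{dress}, the factor $q$ does not affect the value of $u$ at $0$. The $r$-jet of $\theta^{\exp(-c)}$ depends only on the $(r+1)$-jet of $c$, which is $\xi$. Taking $c$ polynomial also shows that $\widetilde\Lambda$ is smooth.

For $\ell\in L$, the jet $\xi\cdot\ell$ is represented by $g'=\ell^{-1}(g\circ a_\ell)\ell$. By \eqref{lin},
\[
\theta^{g'^{-1}}=\big(a_\ell^*(\theta^{g^{-1}})\big)^\ell,\qquad\text{so}\qquad u[\theta^{g'^{-1}}](0)=\ell^{-1}\,u[\theta^{g^{-1}}](0)\,\ell .
\]
The case $g=e$ shows that $u_0$ commutes with $\ell$. Hence $\widetilde\Lambda(\xi\cdot\ell)=\Ad_{\ell^{-1}}\widetilde\Lambda(\xi)$.

For $k\in K$, the jet $\xi(p_0k)$ of the flat model is represented by $g=k^{-1}g_k$. Lemma~\ref{flat} gives $\theta^{g^{-1}}=(\phi_k^*\theta)^k$, so $u[\theta^{g^{-1}}](0)=k^{-1}u_0$. Therefore $\widetilde\Lambda(\xi(p_0k))=\log k$. Differentiating at $k=e$ and using Part 1 of Lemma~\ref{tri}, we get $d_0\widetilde\Lambda\circ\iota_r=\id$.

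Finally, $\delta_t\xi$ is polynomial in $t$, so we may define
\[
\Lambda_j(\xi)=\frac1{j!}\,\frac{d^j}{dt^j}\Big|_{t=0}\widetilde\Lambda_j(\delta_t\xi).
\]
This is homogeneous of weight $j$. It is $L$-equivariant because $\delta_t$ commutes with $L$. Its differential at $0$ is that of $\widetilde\Lambda_j$ on the part of weight $j$, and is zero on the other parts. Since $\iota_r$ preserves weights, $\Lambda$ is a normalisation.
\end{proof}

To make the criterion explicit, define the graded spaces
\[
\fk^{(m)}=\big\{Z\in\fk\ \big|\ [X_1,[\dots,[X_l,Z]\dots]]\in\g_-\oplus\fq\ \text{ for all } l\le m \text{ and } X_i\in\g_-\big\}.
\]

\begin{cor}\label{crit}
Consider $L$-covariant $K$-dressing fields.
\begin{enumerate}
\item If one exists, then one of order $\le\nu-1$ exists.
\item One of order zero exists if and only if $\iota_0$ has an $L$-equivariant linear left inverse.
\item If one of order $\le r$ exists, then $\fk^{(r+1)}=0$. The converse holds if $L$ acts completely reducibly on $\g$.
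\end{enumerate}
\end{cor}

\begin{proof}
A normalisation involves only coordinates of weight at most $\nu$. These belong to monomials of degree at most $\nu$. So a normalisation of order $r\ge\nu$ factors through one of order $\nu-1$, which proves 1.

On $\cJ_0=\Hom(\g_-,\h/\fq)$ the group $L$ acts linearly. The weight preserving part of an equivariant left inverse is a normalisation. Conversely, $d_0\Lambda$ is such a left inverse. This proves 2.

By the Poincar\'e--Birkhoff--Witt theorem and polarisation, the powers $X^l$ with $l\le r+1$ span the elements of degree at most $r+1$ in the enveloping algebra of $\g_-$. So $\ker\iota_r=\fk^{(r+1)}$, and \eqref{norm} forces this space to vanish.

If $L$ acts completely reducibly, choose $\fc$ invariant. Then $L$ acts linearly on $\cJ_r$. The action is completely reducible, because in characteristic zero this property passes to tensor products \cite{Ch}. An injective $\iota_r$ then has an equivariant left inverse in each weight, and their sum is a normalisation.
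\end{proof}

\subsection{Residual gauge symmetry}

Suppose now that $K$ is normal in $H$, and let $u$ be an $L$-covariant $K$-dressing field of order $\le r$. Let $(\rho,V)$ be a $(\g,H)$-module. Its fields $\varphi:U\to V$ transform by $\varphi^\gamma=\rho(\gamma)^{-1}\varphi$, and $D=d+\rho_*(\varpi)$ is the tractor derivative. As in \cite{AF}, the composite fields are $\varpi^u$, $\varphi^u=\rho(u)^{-1}\varphi$ and $D^u=d+\rho_*(\varpi^u)$.

The transformation laws below are the formal consequences of \eqref{dress} familiar from \cite{AF,Fr}. The last assertion says when the twist is unavoidable.

\begin{prop}\label{res}
For $\gamma:U\to H$, put $C[\varpi,\gamma]=u[\varpi]^{-1}\gamma\,u[\varpi^\gamma]$.
\begin{enumerate}
\item $C$ depends on the $(r+1)$-jet of $\gamma$, and only on the classes of $\varpi$ and $\gamma$ modulo $K$-valued gauge transformations. It satisfies
\[
C[\varpi,\gamma\gamma']=C[\varpi,\gamma]\,C[\varpi^\gamma,\gamma'],\qquad C[\varpi,\ell]=\ell\quad\text{for }\ell:U\to L .
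\]
\item Under $\gamma$, the fields $\varpi^u$, $\varphi^u$ and $D^u\varphi^u$ become $(\varpi^u)^C$, $\rho(C)^{-1}\varphi^u$ and $\rho(C)^{-1}D^u\varphi^u$.
\item There is a $GL(V)$-valued local functional $M$ such that $M[\varpi]\varphi^u$ transforms in a representation of $H/K$ if and only if $\rho(K)=\{1\}$.
\end{enumerate}
\end{prop}

\begin{proof}
The two identities in 1, and $C[\varpi,\gamma\kappa]=C[\varpi,\gamma]$, follow from the definition and \eqref{dress}. Writing $\kappa\gamma=\gamma(\gamma^{-1}\kappa\gamma)$ gives $C[\varpi^\kappa,\gamma]=C[\varpi,\gamma]$. Part 2 follows from $\gamma\,u[\varpi^\gamma]=u[\varpi]\,C$.

If $\rho(K)=\{1\}$, take $M=1$. Conversely, let $\rho'$ be the representation in 3, and put $A=M\rho(u)^{-1}$. Then $A[\varpi^\gamma]=\rho'(\gamma)^{-1}A[\varpi]\rho(\gamma)$. For $k\in K$, apply this to $\theta=(\phi_k^*\theta)^{g_k}$ at $0$. It gives $A[\theta](0)=A[\theta](0)\rho(k)$, so $\rho(k)=1$.
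\end{proof}

\noindent\textbf{NB}: Part 3 is consistent with \cite{LMU}, where twisted fields become standard after a change of principal bundle. Here the residual group $H/K$ is held fixed.

\paragraph{BRST form.} Let $s$ be the BRST operator and $v$ the $\h$-valued ghost. By \cite[\S3.3]{AF}, the composite fields satisfy the BRST algebra with the ghost
\[
v^u=u^{-1}vu+u^{-1}su=\frac{d}{dt}\Big|_{t=0}C[\varpi,e^{tv}] .
\]
By Proposition~\ref{res}, the $\fk$-part of $v$ drops out, and $v^u=v$ when $v$ is $\fl$-valued. The remaining components enter with at most $r+1$ derivatives.

\section{Tractors from parabolic geometry via dressing}\label{s4}

Until \S\ref{examples}, $\g$ is semisimple, $\g_{-1}$ generates $\g_-$, and no simple ideal lies in $\g_0$. We write $P=H$ and $P_+=H_+$. Let $B$ be the Killing form and $E\in\g_0$ the grading element. We use two standard facts \cite[Proposition 3.1.2]{CS09}. The form $B$ puts $\g_j$ and $\g_{-j}$ in duality. And if $Z\in\g_j$ with $j\ge0$ satisfies $[\g_{-1},Z]=0$, then $Z=0$.

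\subsection{The symmetries that can be erased}

\begin{prop}
A closed normal subgroup $K'$ of $P$ admits a $K'$-valued local functional with $u[\varpi^\kappa]=\kappa^{-1}u[\varpi]$ for all $\kappa:U\to K'$ if and only if $K'\subset P_+$.
\end{prop}

\begin{proof}
The dilations are inner, so they preserve $K'$. If $gp\in K'$ with $g\in G_0$ and $p\in P_+$, then $g=\lim_{t\to0}\delta_t(gp)$ lies in $K'$. By \eqref{lin}, $\theta=(a_g^*\theta)^g$. Hence $u[\theta](0)=g^{-1}u[\theta](0)$, and $g=e$.

Conversely, if $K'\subset P_+$, the dilations show that $K'$ is connected with graded Lie algebra. For $Z\in\g_j$ and $X\in\g_{-j}$ we have $B(E,[Z,X])=jB(Z,X)$. So $\fk^{(1)}=0$ when $L=\{e\}$, and Corollary~\ref{crit} applies.
\end{proof}

The second dressing of \cite{AF}, by the vielbein, does not contradict this. It depends on a choice of coordinates, so it is not a local functional in our sense.

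From now on $K=P_+$. We say that $L$ \emph{can be kept standard} if an $L$-covariant $P_+$-dressing field of some finite order exists.

\paragraph{Scales.} Let $L$ be the kernel of a character $G_0\to\R_{>0}$ with derivative $B(E,\cdot)$. Then $\iota_0$ is bijective, so $\Lambda=\iota_0^{-1}$ is a normalisation. By \eqref{DX}, for $r=0$ we have $\xi(\sigma)=-b\bmod\fq$. The equation defining $u$ is therefore $B(E,\varpi^u)=0$. This is the exact Weyl structure of \cite{CS03}. In conformal geometry it is the constraint $a^{u_1}=0$ of \cite[\S4.2]{AF}, so that $\varphi^u$, $D^u$ and $C$ are the tractors, tractor derivative and cocycle found there.

\subsection{The symmetries that can be kept standard}

For each irreducible $\g_0$-submodule $V\subset\g_1$, the space $[V,\g_{-1}]$ is an ideal of $\g_0$. Call a subalgebra of $\g_0$ \emph{thin} if it contains none of these ideals.

The orthogonal of $[\g_1,\g_{-1}]$ in $\g_0$ centralises $\g_{-1}$, so $[\g_1,\g_{-1}]=\g_0$. Hence, when $\g_1$ is irreducible, thin just means proper.

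\begin{prop}\label{red}
Suppose that $L$ acts completely reducibly on $\g$. Let $\fa$ be the orthogonal of $\fl$ in $\g_0$. Then $L$ can be kept standard if and only if $\fl$ is thin. In that case the least order is $0$ if the centraliser of $\fa$ in $\g_+$ is zero, and $1$ otherwise.
\end{prop}

\begin{proof}
For $j>0$ let $\fz_j$ be the centraliser of $\fa$ in $\g_j$. An element $Z\in\g_j$ lies in $\fk^{(1)}$ exactly when $[Z,\g_{-j}]\subset\fl$. By invariance of $B$, this means $Z\in\fz_j$. Also $\fk^{(m)}\cap\g_1=\fz_1$ for all $m\ge1$. By Corollary~\ref{crit}, it suffices to prove two claims.

\emph{If $\fz_1=0$, then $\fk^{(2)}=0$.} The annihilator of $[\fa,\g_{-1}]$ in $\g_1$ is $\fz_1$, so $[\fa,\g_{-1}]=\g_{-1}$. Let $Z\in\fk^{(2)}\cap\g_j$ with $j\ge2$. Both $Z$ and $[\g_{-1},Z]$ lie in $\fk^{(1)}$, so both commute with $\fa$. The Jacobi identity gives $[[\fa,\g_{-1}],Z]=0$. Thus $[\g_{-1},Z]=0$, and $Z=0$.

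\emph{We have $\fz_1=0$ if and only if $\fl$ is thin.} Since $[V,\g_{-1}]\subset\fl$ is equivalent to $V\subset\fz_1$, we need only show that $\fz_1$ is a $\g_0$-submodule.

Let $\fz_1^\perp$ be its annihilator in $\g_{-1}$. Both spaces are $\fl$-invariant, so $\fn=[\fz_1,\fz_1^\perp]$ is an ideal of $\fl$. Moreover
\[
B(\fl,\fn)=B([\fl,\fz_1],\fz_1^\perp)=0 .
\]
Hence $\fn\subset\fa$, and so $[\fn,\fz_1]=0$. Also $B(\fn,\fn)=0$, so $\fn$ is solvable by Cartan's criterion.

The identity component of $L$ is normal, so it too acts completely reducibly. A solvable ideal of a completely reducible linear Lie algebra consists of semisimple elements \cite[I.6.5]{Bo}. Thus $A=[Z,X]$ is semisimple for all $Z\in\fz_1$ and $X\in\fz_1^\perp$. But $A$ commutes with $Z$, so for $m\ge1$
\[
\Tr(\ad A)^m=\Tr\big[\ad Z,\ \ad X(\ad A)^{m-1}\big]=0 .
\]
So $A$ is also nilpotent, and $A=0$. Then $B([\g_0,\fz_1],\fz_1^\perp)=B(\g_0,\fn)=0$, which gives $[\g_0,\fz_1]\subset\fz_1$.
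\end{proof}

Order one does occur. In CR geometry of hypersurface type, take $L=\exp\R E$. Here $\g_1$ is irreducible and $\fl$ is proper, while $[\g_2,\g_{-2}]=\R E$ puts $\g_2$ in $\fk^{(1)}$. So the dilations can be kept standard, but not by any dressing that is algebraic in $\varpi$.

\medskip
We now drop complete reducibility. Call $L$ \emph{algebraic} if the Zariski closure of $\Ad L$ in $GL(\g_\CC)$ has Lie algebra $\ad\fl_\CC$.

\begin{thm}\label{class}
For any parabolic geometry and any closed algebraic subgroup $L\subset G_0$, the following are equivalent.
\begin{enumerate}
\item[(a)] $L$ can be kept standard.
\item[(b)] There is a polynomial $L$-covariant $P_+$-dressing field of order $\le1$.
\item[(c)] $L$ lies in a closed subgroup $L'\subset G_0$ that acts completely reducibly on $\g$ and has thin Lie algebra.
\end{enumerate}
If $\g_1$ is irreducible, thinness in (c) amounts to $\dim L'<\dim G_0$.
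\end{thm}

The proof uses the following facts. Let $\mathbf G$ be a complex reductive group, possibly disconnected, and $W$ a finite dimensional rational $\mathbf G$-module.
\begin{itemize}
\item[(F1)] Every orbit closure contains exactly one closed orbit. If $\mathbf G$, $W$ and the given point are defined over $\R$, this closed orbit has a real point \cite[\S4]{Ke}.
\item[(F2)] Let $w_0$ have closed orbit. Its stabiliser $\mathbf R_0$ is reductive. Let $N$ be an $\mathbf R_0$-invariant complement to the tangent space of the orbit, and let $\mathcal N=\{n\in N\mid 0\in\overline{\mathbf R_0n}\}$. Then $[g,n]\mapsto g(w_0+n)$ is a bijection from $\mathbf G\times_{\mathbf R_0}\mathcal N$ onto $\{w\mid w_0\in\overline{\mathbf Gw}\}$ \cite[III.1]{Lu73}.
\item[(F3)] Let $\mathbf S\subset\mathbf G$ be a reductive subgroup that fixes $w$. If the orbit of $w$ under the centraliser of $\mathbf S$ is closed, then $\mathbf Gw$ is closed \cite[Corollaire 1, Remarque 3.1]{Lu75}.
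\end{itemize}

\begin{lem}\label{git}
Let $\mathbf G$ be a reductive group, $\mathbf L$ an algebraic subgroup and $M$ a rational $\mathbf G$-module, all defined over $\R$. Let $\mu\in\Hom(\operatorname{Lie}\mathbf G,M)$ be real, fixed by $\mathbf L$, and zero on $\operatorname{Lie}\mathbf L$. Then there are a reductive subgroup $\mathbf L'\supset\mathbf L$, defined over $\R$, and an element $\mu'\in\overline{\mathbf G\mu}$ that vanishes on $\operatorname{Lie}\mathbf L'$.
\end{lem}

\begin{proof}
Take a real point $w_0$ of the closed orbit in $\overline{\mathbf G\mu}$, and choose $N$ real in (F2). The map $g(w_0+n)\mapsto gw_0$ is well defined and equivariant, and it commutes with complex conjugation. Let $\mu'$ be the image of $\mu$. It is real and fixed by $\mathbf L$. Its stabiliser $\mathbf R$ is reductive, is defined over $\R$, and contains $\mathbf L$. By the definition of $\mathcal N$, we have $\mu'\in\overline{\mathbf R\mu}$. So $\{\mu'\}$ is the unique closed $\mathbf R$-orbit in $\overline{\mathbf R\mu}$.

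We claim that $\mu'(A)=0$ for $A\in\operatorname{Lie}\mathbf L$. This algebra is stable under Jordan decomposition, so we may assume that $A$ is nonzero and either semisimple or nilpotent. In both cases we find a reductive subgroup $\mathbf S\subset\mathbf R$ with $A\in\operatorname{Lie}\mathbf S$, and an $\mathbf S$-fixed element $\mu_1\in\overline{\mathbf R\mu}$ with $\mu_1(A)=0$.

If $A$ is semisimple, take for $\mathbf S$ a torus of $\mathbf L$ whose Lie algebra contains $A$, and take $\mu_1=\mu$.

If $A$ is nilpotent, the Jacobson--Morozov theorem gives an image $\mathbf S$ of $SL_2$ in $\mathbf R$ with raising element $A$. Since $A$ annihilates $\mu$, the latter is a sum of highest weight vectors. Let $\mu_1$ be its component of weight zero. It is fixed by $\mathbf S$, and it is a limit of $\mu$ under the diagonal torus. Moreover $\mu_1(A)$ is the component of weight two of $\mu(A)=0$.

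Let $\mathbf Z$ be the centraliser of $\mathbf S$ in $\mathbf R$. It fixes $A$, so every element of $\overline{\mathbf Z\mu_1}$ vanishes on $A$. This closure consists of $\mathbf S$-fixed points and contains a closed $\mathbf Z$-orbit. By (F3) applied to $\mathbf R$, the points of that orbit have closed $\mathbf R$-orbits. So they equal $\mu'$, which proves the claim.

Let $\mathbf N$ be generated by the $\mathbf R$-conjugates of the identity component of $\mathbf L$. It is a closed connected normal subgroup of $\mathbf R$, hence reductive, and it is defined over $\R$. Its Lie algebra is spanned by the conjugates of $\operatorname{Lie}\mathbf L$. These lie in the $\mathbf R$-invariant space $\ker\mu'$. The group $\mathbf L'=\mathbf L\mathbf N$ has identity component $\mathbf N$, so it has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
An $L'$-covariant dressing is $L$-covariant. So (c) implies (b), by Proposition~\ref{red} and Theorem~\ref{main}. Clearly (b) implies (a).

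Assume (a), and let $\Lambda$ be a normalisation. The part of weight one of $d_0\Lambda$ is an $L$-equivariant linear map $\Lambda_1:\g_{-1}^*\otimes\g_0/\fl\to\g_1$. Define
\[
\mu:\g_0\to M=\Hom(\g_{-1}^*,\g_1),\qquad \mu(A)(\alpha)=\Lambda_1\big(\alpha\otimes(A+\fl)\big).
\]
Then $\mu$ is fixed by $L$ and vanishes on $\fl$. Let $X_a$ be a basis of $\g_{-1}$, with dual basis $X^a$. By \eqref{iota} and \eqref{norm},
\begin{equation}\label{split}
\sum_a\mu([Z,X_a])(X^a)=Z\qquad\text{for all }Z\in\g_1 .
\end{equation}

Let $\mathbf G$ be the group of automorphisms of $\g_\CC$ that preserve the grading. It is reductive, with Lie algebra $(\g_0)_\CC$. Equation \eqref{split} defines a closed $\mathbf G$-invariant subset of $\Hom(\g_0,M)_\CC$. Apply Lemma~\ref{git} to the Zariski closure $\mathbf L$ of $\Ad L$. The resulting $\mu'$ still satisfies \eqref{split}.

Put $L'=\{g\in G_0\mid\Ad_g\in\mathbf L'\}$. This closed subgroup contains $L$. Its Lie algebra $\fl'$ is the real form of $\operatorname{Lie}\mathbf L'$. The Zariski closure of $\Ad L'$ has the same identity component as $\mathbf L'$, so $L'$ acts completely reducibly. Finally, if $Z\in\g_1$ and $[Z,\g_{-1}]\subset\fl'$, then \eqref{split} for $\mu'$ gives $Z=0$. Thus $\fl'$ is thin.
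\end{proof}

\subsection{The conformal case}

For conformal geometry in dimension $n\ge3$, the module $\g_1$ is irreducible. The full group $G_0$ can therefore never be kept standard, but every completely reducible closed subgroup of smaller dimension can.

In particular, the twist need not fall on Weyl symmetry. In the notation of \cite[\S4.2]{AF}, a boost with parameter $\beta$ sends the Lorentz part $A$ of $\varpi$ to $A+\theta\beta-\beta^t\theta^t$, where $\theta$ now denotes the soldering form. So
\[
q_b=-\frac1{n-1}\,A^a{}_b(e_a)
\]
transforms into $q-\beta$. Under a Weyl rescaling it becomes $z^{-1}q$, with no derivative term. The associated dressing keeps Weyl symmetry standard and twists Lorentz symmetry.

\begin{cor}\label{lor}
In Lorentzian signature and dimension $n\ge3$, a connected closed algebraic subgroup $L\subset CO(1,n-1)$ can be kept standard if and only if it lies in $SO(1,n-1)$ or preserves a proper nonzero nondegenerate subspace of $\R^{1,n-1}$.
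\end{cor}

\begin{proof}
The Lorentz group and the stabilisers of such subspaces act completely reducibly and have smaller dimension than $G_0$. So the condition is sufficient.

Conversely, let $L'$ be as in Theorem~\ref{class}. Suppose first that $\fl'$ acts irreducibly on $\R^{1,n-1}$. No proper subalgebra of $\mathfrak{so}(1,n-1)$ does so \cite[Theorem 1.1]{DO}. Hence $\fl'$ projects onto $\mathfrak{so}(1,n-1)$, and $[\fl',\fl']=\mathfrak{so}(1,n-1)$. As $\fl'$ is proper, it equals this algebra.

Otherwise $\fl'$ preserves a proper nonzero subspace. If that subspace is degenerate, its radical is an invariant null line $\lambda$. An invariant complement to $\lambda^\perp$ then spans with $\lambda$ an invariant nondegenerate plane. In all cases the conclusion passes to the connected group $L$.
\end{proof}

\noindent\textbf{NB}: Complete reducibility cannot be omitted from Part 3 of Corollary~\ref{crit}. Let $L$ be the product of the dilations and the connected Lorentz stabiliser of a null vector. Then $\fa$ is spanned by the null rotations and one Lorentz boost. These have no common fixed vector, so $\fk^{(1)}=0$. But $L$ preserves no proper nonzero nondegenerate subspace. By Corollary~\ref{lor}, it admits no covariant dressing of any order.

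\subsection{Two non-parabolic geometries}\label{examples}

\paragraph{Null infinity.} Conformal Carroll geometry is modelled on the Poincar\'e algebra $\g=\mathfrak s\ltimes\mathbb T$, with $\mathfrak s=\mathfrak{so}(1,d+1)$ and $\mathbb T=\R^{1,d+1}$ \cite{He}. The conformal grading of $\mathfrak s$ splits $\mathbb T$ into pieces $\mathbb T_{-1},\mathbb T_0,\mathbb T_1$ of dimensions $1,d,1$. The piece $\mathbb T_0\subset\g_0$ generates the Carroll boosts. Take $K=H_+$.

We have $[\mathbb T_1,\g_{-1}]=\mathbb T_0$. So if $L$ contains the Carroll boosts, then $\mathbb T_1\subset\fk^{(m)}$ for all $m$, and no $L$-covariant dressing exists. The direct analogue of the construction of \cite{AF}, with the homogeneous Carroll group in place of the Lorentz group, is thus impossible at every order.

For $L=CO(d)$, on the other hand, $\fk^{(1)}=0$. Indeed, the bracket with $\mathbb T_{-1}$ detects the $\mathfrak s_1$-component of an element of $\g_1$, and the bracket with $\mathfrak s_{-1}$ then detects its $\mathbb T_1$-component. So rotations and rescalings can be kept standard together, at order zero. The underlying shifts of the connection components are known; see \cite{Pe}.

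\paragraph{Polynomial shifts.} Let $\g_{-1}=\R\partial_t$ and $\g_j=\R t^j$ for $0\le j\le\nu$, the only nonzero brackets being $[\partial_t,t^j]=jt^{j-1}$. Take $K=H_+$ and $L=\{e\}$. Then $\fk^{(m)}$ is spanned by the $t^j$ with $j>m$. The least order of a dressing is exactly $\nu-1$. So the general bound in Corollary~\ref{crit} is sharp.

\section{Conclusion}\label{s5}

For graded Cartan geometries, the existence of a local dressing field is now a finite dimensional algebraic question, order by order. Whatever obstructs it is already present on flat connections. When there is no obstruction, the recursion \eqref{rec} gives a polynomial dressing for every connection. The tractor fields then transform in the standard way under $L$, and through the cocycle of Proposition~\ref{res} in general.

For parabolic geometries the question has an explicit answer. The largest normal subgroup that can be erased is $P_+$. An algebraic subgroup of $G_0$ can be kept standard exactly when it lies in a completely reducible subgroup with thin Lie algebra, and one derivative of the connection is then enough. The division into standard Lorentz symmetry and twisted Weyl symmetry found in \cite{AF} is one of the possibilities so classified.

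Two limits of these results should be noted. For non-algebraic $L$ that are not completely reducible, we have the criterion of Theorem~\ref{main} but no classification. And models without a grading are not treated, since both directions of the proof use the dilations.

\end{document}
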